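\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,bm,enumitem,cite}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\uu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\ww}{\bm{w}}
\newcommand{\VV}{\bm{V}}
\newcommand{\Vs}{\bm{V}_{\sigma}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
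\newcommand{\cS}{\mathcal{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Universal Long-time Dynamics of a Navier--Stokes--Cahn--Hilliard System with Thermo-induced Marangoni Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider a three-dimensional diffuse-interface model for a binary fluid whose surface tension depends on temperature. The coefficients are constant, the potential is logarithmic, and the fluid is driven by a time-independent wall temperature. It has been expected that all global weak solutions converge to equilibria. We prove that the Marangoni effect can instead produce any finite-dimensional dynamics. Given a cubic vector field on a sphere of any dimension, we construct a smooth container and a wall temperature with the following property. Every Leray-type weak solution of mean composition zero becomes regular, and converges exponentially either to one unstable steady state or to an orbit on an invariant sphere, where the flow is arbitrarily close to the prescribed one. It follows that every smooth flow on a closed manifold can be approximated on an attracting invariant manifold of the system. In particular, there are chaotic attractors of arbitrarily large dimension. The oscillation of the wall temperature is proportional to the mobility and can thus be arbitrarily small.
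\end{abstract}

\section{Introduction}\label{sec:intro}

A fluid interface whose temperature is not uniform pulls the adjacent liquid towards the places where its tension is largest. Through this Marangoni effect, heat supplied at the walls of a container is turned into mechanical work. The mechanism explains B\'enard's cells in thin layers \cite{Pearson}, and its solutal counterpart is held responsible for the irregular motion known as interfacial turbulence \cite{SS}. A basic question about any model of it is which motions a steady heating can sustain for all time.

Phase-field models describe the interface by a continuous order parameter. Thermocapillary models of this kind were proposed in \cite{SLX,GLW}. Chen and Wu \cite{CW} combined them with the model of Abels, Garcke and Gr\"un \cite{AGG}. For equal densities and constant transport coefficients, their system in a bounded smooth domain $\Omega\subset\R^3$ reads
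\begin{align}
&\rho(\partial_t\uu+\uu\cdot\nabla\uu)-\nu\Delta\uu+\nabla p
=-\dv\big(\lambda(\theta)\nabla\phi\otimes\nabla\phi\big)+\rho\alpha g\,\theta\,\mathbf e_3,\label{NS}\\
&\dv\uu=0,\\
&\partial_t\phi+\uu\cdot\nabla\phi=m\Delta\mu,\qquad \mu=-\Delta\phi+W'(\phi),\label{CH}\\
&\partial_t\theta+\uu\cdot\nabla\theta=\kappa\Delta\theta,\label{heat}
\end{align}
with the boundary conditions
\begin{equation}\label{BC}
\uu=\mathbf 0,\qquad \partial_{\mathbf n}\phi=\partial_{\mathbf n}\mu=0,\qquad \theta=\theta_{\mathrm b}(x)\qquad\text{on }\partial\Omega\times(0,\infty).
\end{equation}
Here $\uu$ is the velocity, $\phi\in(-1,1)$ the composition, $\mu$ the chemical potential and $\theta$ the relative temperature. The isotropic capillary stress and the constant part of the weight are included in the pressure $p$. The surface tension coefficient and the potential are given by the laws of E\"otv\"os and of Flory--Huggins:
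\begin{equation}\label{laws}
\lambda(\theta)=\lambda_0(a-b\theta),\qquad
W(s)=\frac A2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big]-\frac{A_c}2s^2 .
\end{equation}

Without thermal effects, the long-time behavior is well understood: weak solutions converge to a single equilibrium. This was proved for matched densities in \cite{Abels} and for unmatched densities in \cite{AGGi}; see \cite{GP,GLWu} for variable mobility and for stability results. Thermocapillary Navier--Stokes--Allen--Cahn systems were studied in \cite{WX,Wu}, and a thermodynamically consistent Allen--Cahn model in \cite{AMP}. For the Cahn--Hilliard system, with variable coefficients and unmatched densities, uniformly bounded global weak solutions were constructed in \cite{CW}. That paper ends its introduction with the problem of their long-time behavior. Its authors expect eventual regularity, separation from the pure phases, and convergence of every global weak solution to a single equilibrium.

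We show that convergence fails for nonconstant $\theta_{\mathrm b}$, and that no finite-dimensional behavior can be excluded in its place. For arbitrary material constants, and for zero or small gravity, we prove:
\begin{itemize}
\item[(1)] a complete description of the long-time behavior of Leray-type weak solutions with mean composition zero, in suitable containers. These solutions become regular and separated from $\pm1$. Unless they tend to one unstable steady state, they follow a flow on a sphere which approximates a freely prescribed cubic vector field (Theorem \ref{thm:global});
\item[(2)] the approximate realization of every smooth flow on a closed manifold on an attracting invariant manifold of \eqref{NS}--\eqref{BC} (Theorem \ref{thm:univ}). This yields stable oscillations and chaotic attractors of any dimension $d\geqslant3$ (Corollary \ref{cor}).
\end{itemize}

The idea that chaotic attractors underlie irregular fluid motion goes back to Ruelle and Takens \cite{RT}. Realizing prescribed vector fields on center manifolds of parabolic equations is a method developed by Pol\'a\v cik, see \cite{Pol}. The results closest to ours are those of Vakulenko and Sudakov \cite{VS} and Vakulenko \cite{Vak} on planar one-phase Marangoni and Boussinesq convection. They rely on specially designed temperature profiles or heat sources inside the fluid. For the Euler equations, Tao \cite{Tao} and Torres de Lizaur \cite{TdL} obtained universality on Riemannian manifolds of high dimension. In the present paper the fluid fills a domain of $\R^3$, no source term is added, and no constitutive law is adjusted. Only the container and its wall temperature are chosen. Moreover, the reduction captures weak solutions of arbitrary size. To our knowledge, no such result was available for a two-phase flow model.

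Two identities guide the proof. Besides conserving $\int_\Omega\phi\dd x$, smooth solutions with $g=0$ satisfy
\begin{align}
&\frac{\mathrm d}{\mathrm dt}\int_\Omega\Big[\frac\rho2|\uu|^2+\lambda_0a\Big(\frac12|\nabla\phi|^2+W(\phi)\Big)\Big]\dd x
+\int_\Omega\big(\nu|\nabla\uu|^2+\lambda_0am|\nabla\mu|^2\big)\dd x\notag\\
&\qquad=-\lambda_0b\int_\Omega\theta\,\nabla\phi\otimes\nabla\phi:\nabla\uu\dd x,\label{energy}\\
&\frac12\frac{\mathrm d}{\mathrm dt}\int_\Omega\phi^2\dd x+m\int_\Omega\big(|\Delta\phi|^2+W''(\phi)|\nabla\phi|^2\big)\dd x=0.\label{L2}
\end{align}
The right-hand side of \eqref{energy} destroys the Lyapunov structure, but the velocity does not appear in \eqref{L2}. Let the container be slightly larger than the size at which the state $\phi=0$ loses stability. Then \eqref{L2} drives every solution close to that state, however strong the Marangoni force is. The dynamics reduces to the first nontrivial Neumann eigenspace $E$, and the Marangoni effect appears there as a cubic vector field which is tangent to spheres and linear in $\theta_{\mathrm b}$.

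The main task is to find a domain in which $\dim E$ is large and \emph{every} such cubic field arises from some $\theta_{\mathrm b}$. We join many chambers pairwise by thin channels and tune the radii to obtain an exactly multiple eigenvalue. This tuning follows Colin de Verdi\`ere \cite{CdV}; see \cite{MJ} for reaction-diffusion equations in such domains and \cite{Pan} for Stokes flow in networks of tubes. The new ingredient is that a heated channel with a change of cross-section is a pump, whose strength is quadratic in the jump of composition across it. We show that these pumps generate all tangent cubic fields.

The scope of the results should be kept in mind. The containers are specially designed, and the attractors consist of weakly segregated states. We make no claim for a given container, for two dimensions, or for thin interfaces between nearly pure phases.

\smallskip
\textit{Plan of the paper.} Section \ref{sec:main} contains the notation and the statements. The container is built in Section \ref{sec:domain}. Theorem \ref{thm:global} is proved in Section \ref{sec:reduction}, and Theorem \ref{thm:univ} in Section \ref{sec:univ}.

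\section{Main Results}\label{sec:main}

\subsection{Notation}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $\overline f$ for the mean of $f$. Let $H^2_{\mathbf n}$ be the space of $H^2$-functions with zero normal derivative. The closures of the solenoidal test fields in $\bm L^2$ and $\bm H^1$ are $\bm H_\sigma$ and $\Vs$. The Leray projection is $\bm P$, and the Stokes operator is $\bm S$. Our phase space is
\[
\cZ=\big\{(\uu,\phi,\theta)\in(\bm H^{3/2}\cap\Vs)\times(H^3\cap H^2_{\mathbf n})\times H^{3/2}:\ \overline\phi=0,\ \|\phi\|_{L^\infty}<1,\ \theta|_{\partial\Omega}=\theta_{\mathrm b}\big\}.
\]
Problem \eqref{NS}--\eqref{BC} is a semilinear parabolic equation on $\cZ$ in the sense of \cite{Henry} (see Section \ref{sec:proof1}). It therefore generates a local semiflow, whose orbits we call \emph{strong solutions}.

A \emph{Leray solution} is a global weak solution as in \cite[Theorem 2.1]{CW} which satisfies the kinetic energy inequality. We use the following of its properties, where all norms in time refer to $[0,\infty)$:
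\begin{align*}
&\uu\in L^\infty(\bm H_\sigma)\cap L^2_{\rm uloc}(\Vs),\qquad \mu\in L^2_{\rm uloc}(H^1),\\
&\phi\in L^\infty(H^1)\cap L^4_{\rm uloc}(H^2_{\mathbf n})\cap H^1_{\rm uloc}((H^1)'),\qquad |\phi|<1\ \text{a.e.},\\
&\theta\in L^\infty(L^\infty)\cap L^2_{\rm uloc}(H^1)\cap H^1_{\rm uloc}(H^{-1}),
\end{align*}
and, for almost every $s>0$ and all $t>s$,
\begin{equation}\label{kin}
\frac\rho2\|\uu(t)\|^2+\nu\int_s^t\|\nabla\uu\|^2\leqslant\frac\rho2\|\uu(s)\|^2+\int_s^t\!\!\int_\Omega\big(\lambda(\theta)\nabla\phi\otimes\nabla\phi:\nabla\uu+\rho\alpha g\theta u_3\big).
\end{equation}
The solutions constructed in \cite{CW} have this last property. Indeed, their time-discrete approximations obey a kinetic energy balance, and the gradients of the discrete phase fields converge strongly in $L^4$ on bounded time intervals, by interpolation.

Finally, $\cT_n$ is the finite-dimensional space of homogeneous cubic maps $K:\R^n\to\R^n$ such that $K(y)\cdot y=0$ for all $y$. Each $K\in\cT_n$ is a vector field on $\Sp^{n-1}$. Cubic maps are normed by $\max_{|y|=1}|K(y)|$.

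\subsection{Statement of results}

We assume throughout:
\begin{itemize}
\item[$\mathbf{(A0)}$] $\rho,\nu,m,\kappa,\alpha$ are positive constants, and $g\geqslant0$.
\item[$\mathbf{(A1)}$] $\lambda$ and $W$ are given by \eqref{laws}, with $\lambda_0,a,b>0$ and $0<A<A_c$.
\end{itemize}
For $g>0$ this is a special case of the hypotheses of \cite{CW}.

\begin{theorem}\label{thm:global}
Let $n\geqslant2$, $r\geqslant1$, $\eta>0$ and $K\in\cT_n$. There are a bounded smooth domain $\Omega_0\subset\R^3$ and a function $\Theta_0\in C^\infty(\partial\Omega_0)$, depending only on $n,r,\eta,K$, with the following property. Let $\mathbf{(A0)}$--$\mathbf{(A1)}$ hold and let $\theta_*\in\R$. For every $L$ in a nonempty open interval there is $g_0>0$ such that, if $g\leqslant g_0$ and
\begin{equation}\label{data}
\Omega=L\Omega_0,\qquad \theta_{\mathrm b}(x)=\theta_*+\frac{\nu mA}{\lambda_0b}\,\Theta_0\Big(\frac xL\Big),
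\end{equation}
then problem \eqref{NS}--\eqref{BC} has the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There are a $C^{r+1}$-embedding $\iota:\Sp^{n-1}\to\cZ$, a number $\tau>0$ and a vector field $\widetilde K$ on $\Sp^{n-1}$ with $\|\widetilde K-K\|_{C^r}\leqslant\eta$, such that $t\mapsto\iota(y(\tau t))$ is a strong solution for every integral curve $y$ of $\widetilde K$.
\item The sphere $\cS=\iota(\Sp^{n-1})$ is exponentially stable with asymptotic phase. That is, there are $C,\omega>0$ such that every strong solution $U$ starting sufficiently near $\cS$ is global, and for some solution $\widehat U$ on $\cS$,
\[
\|U(t)-\widehat U(t)\|_{\cZ}\leqslant Ce^{-\omega t}\,\mathrm{dist}_{\cZ}(U(0),\cS),\qquad t\geqslant0 .
\]
\item There is an unstable steady state $U_*$ with $\phi_*=0$ such that the following holds. Every Leray solution with $\overline\phi=0$ is, for large times, a strong solution with $|\phi|\leqslant\frac12$. It converges exponentially in $\cZ$ either to $U_*$ or to a solution on $\cS$.
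\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:univ}
Let $X$ be a smooth vector field on a closed smooth manifold $M$, and let $r\geqslant1$, $\eta>0$. There are $\Omega_0$ and $\Theta_0$, depending only on $M,X,r,\eta$, such that the following holds for the data \eqref{data}, with $L$ and $g$ as in Theorem \ref{thm:global}. Problem \eqref{NS}--\eqref{BC} has an invariant manifold $\mathcal M\subset\cZ$ which is $C^{r+1}$-diffeomorphic to $M$ and exponentially stable with asymptotic phase. After a constant rescaling of time, the flow on $\mathcal M$ is conjugate, through this diffeomorphism, to the flow of a field $\widetilde X$ with $\|\widetilde X-X\|_{C^r}\leqslant\eta$.
\end{theorem}

\begin{corollary}\label{cor}
Let the material constants be given. Each of the following occurs for a suitable container, a smooth wall temperature, and all sufficiently small $g\geqslant0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
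\item There is a nonconstant periodic orbit which attracts every Leray solution with $\overline\phi=0$, except those tending to a single unstable steady state.
\item Any prescribed structurally stable smooth flow on a closed manifold occurs, up to orbit equivalence, on an attracting invariant manifold.
\item For any prescribed $d\geqslant3$, there is a $d$-dimensional attractor carrying a transitive Anosov flow. It has positive topological entropy, and no solution starting in a certain neighborhood of it converges as $t\to\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}\rm
The dynamics is caused by the Marangoni effect alone, since $g=0$ is allowed. If also $b=0$, then $(\uu,\phi)$ solves the isothermal system, whose solutions converge to equilibria \cite{Abels}.
\end{remark}

\begin{remark}\rm
The function $\Theta_0$ does not depend on the material constants. By \eqref{data}, the oscillation of $\theta_{\mathrm b}$ is therefore as small as we like when $m$ is small. If $\theta_*<a/b$ and $m$ is small, the surface tension $\lambda(\theta)$ is positive on all the attractors above.
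\end{remark}

\section{Construction of the Container}\label{sec:domain}

\subsection{Preliminaries}

Suppose that the first positive Neumann eigenvalue $\Lambda$ of a domain $\Omega$ has multiplicity $n$. Let $y\mapsto\psi_y$ be a linear isometry from $\R^n$ onto its eigenspace $E\subset L^2(\Omega)$. For $\Theta\in C^\infty(\overline\Omega)$ we define cubic maps $\cN,\cK_\Theta:\R^n\to\R^n$ by
\begin{equation}\label{coef}
\cN(y)\cdot z=\int_\Omega\psi_y^3\psi_z,\qquad
\cK_\Theta(y)\cdot z=\int_\Omega\Theta\,\nabla\psi_y\otimes\nabla\psi_y:\nabla\VV_{y,z},
\end{equation}
where $\VV_{y,z}=\bm S^{-1}\bm P(\psi_z\nabla\psi_y)$. Since $\VV_{y,y}=\mathbf 0$, we have $\cK_\Theta\in\cT_n$. If $f$ is smooth, $-\Delta f=\Lambda f$ and $\VV\in\Vs$, then two integrations by parts give
\begin{equation}\label{ibp}
\int_\Omega\Theta\,\nabla f\otimes\nabla f:\nabla\VV
=-\int_\Omega\Big[(\VV\cdot\nabla f)(\nabla\Theta\cdot\nabla f)-\frac12\big(|\nabla f|^2-\Lambda f^2\big)\VV\cdot\nabla\Theta\Big].
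\end{equation}
In particular, $\cK_\Theta=0$ for constant $\Theta$. This section is devoted to the following result.

\begin{proposition}\label{prop:domain}
For every $n\geqslant2$ and $\delta>0$ there are a bounded smooth domain $\Omega_0\subset\R^3$ and $c_*>0$ such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item the first positive Neumann eigenvalue of $\Omega_0$ has multiplicity $n$;
\item $\big|c_*^{-1}\cN(y)-|y|^2y\big|\leqslant\delta|y|^3$ for all $y\in\R^n$;
\item every $K\in\cT_n$ equals $\cK_\Theta$ for some harmonic function $\Theta\in C^\infty(\overline{\Omega_0})$.
\end{enumerate}
\end{proposition}

We begin with the algebraic part. For $\Phi,\Psi\in\R^n$, set
\[
T_{\Phi,\Psi}(y)=\big((\Phi-\Psi)\cdot y\big)^2\big[(\Psi\cdot y)\Phi-(\Phi\cdot y)\Psi\big]\in\cT_n .
\]

\begin{lemma}\label{lem:alg}
There are $c_*>0$ and $\Phi_1,\dots,\Phi_N\in\R^n$ such that the fields $T_{\Phi_i,\Phi_j}$ span $\cT_n$ and
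\[
\sum_i\Phi_i=0,\qquad\sum_i\Phi_i\otimes\Phi_i=\mathbb I,\qquad
\Big|c_*^{-1}\sum_i(\Phi_i\cdot y)^3\Phi_i-|y|^2y\Big|\leqslant\frac\delta2|y|^3 .
\]
\end{lemma}

\begin{proof}
Every homogeneous cubic map is a sum of maps $F(y)=(\xi\cdot y)^3\Psi$, and for these
\[
4F-\nabla(y\cdot F)=-3\,T_{\Psi+\xi,\Psi}.
\]
The linear operator on the left acts on $\cT_n$ as multiplication by $4$. Hence finitely many fields $T_{\Phi,\Psi}$ span $\cT_n$.

List the vectors which occur in them, append the first $N'$ terms of an equidistributed sequence on $\Sp^{n-1}$, and append the negatives of all these vectors. As $N'\to\infty$, the second and fourth moments of the list, divided by $N'$, tend to nonzero isotropic tensors. Now apply to all vectors the matrix $G=(\sum_i\Phi_i\otimes\Phi_i)^{-1/2}$, which is asymptotically a multiple of $\mathbb I$. For large $N'$ the three moment conditions follow. The spanning property is preserved, because $T_{G\Phi,G\Psi}(y)=G\,T_{\Phi,\Psi}(Gy)$ and $K\mapsto GK(G\,\cdot)$ is an automorphism of $\cT_n$.
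\end{proof}

\subsection{A network of chambers}

Let $N$ be as in Lemma \ref{lem:alg}. An \emph{edge} is a pair $e=(i,j)$ with $1\leqslant i<j\leqslant N$. We fix bounded smooth domains $D_1,\dots,D_N\subset\R^3$ of unit volume with disjoint closures, and for each edge a system of Cartesian coordinates $(s,x')\in\R\times\R^2$, such that:
\begin{itemize}
\item the segments $\{|s|\leqslant1,\ x'=0\}$ are disjoint and meet the closed chambers $\overline{D_l}$ only at their end points;
\item near the end points of the segment of $e=(i,j)$, we have $D_i=\{s<-1\}$ and $D_j=\{s>1\}$.
\end{itemize}
To obtain such a configuration, embed the complete graph in $\R^3$ with a straight piece of length $2$ in each edge, remove these pieces, and thicken the $N$ remaining stars.

Given a small $h>0$ and numbers $\varrho_e\in[\frac12,2]$, put $h_e=h\varrho_e$. The \emph{channel} of $e$ is the solid of revolution $\mathcal C_e=\{|s|\leqslant1,\ |x'|<R_e(s)\}$, where $h_e\leqslant R_e\leqslant3h_e$ and
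\[
R_e=h_e\ \text{ on }[-1+h_e,-h_e],\qquad R_e=2h_e\ \text{ on }[h_e,1-h_e].
\]
We call these two parts \emph{straight}. In the three remaining \emph{junctions}, near $s=-1,0,1$, the wall is a fixed profile dilated by the factor $h_e$. The profiles are chosen so that
\[
\Omega=\Omega_{h,\varrho}=\bigcup_iD_i\cup\bigcup_e\mathcal C_e
\]
has a smooth boundary. The dilated domains $h^{-1}\Omega_{h,\varrho}$ are then uniformly smooth. In the rest of this section, all constants are independent of $h$ and $\varrho=(\varrho_e)$.

For $f\in H^1(\Omega)$, let $f_i$ be its mean over $D_i$, and let $\la f\ra=(f_1,\dots,f_N)$. Let $\zeta$ be the continuous function on $[-1,1]$ with $\zeta(-1)=0$, slope $\frac45$ for $s<0$ and slope $\frac15$ for $s>0$. For $\sa\in\R^N$, define $J\sa=\sa_i$ on $D_i$ and $J\sa=\sa_i+(\sa_j-\sa_i)\zeta(s)$ on $\mathcal C_{(i,j)}$. We decompose
\[
f=\tilde f+f^\sharp,\qquad\tilde f=J\la f\ra,\qquad\text{so that }\la f^\sharp\ra=0 .
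\]
The limit operator is the graph Laplacian $\LL=\LL(\varrho)$ with quadratic form
\[
\LL\sa\cdot\sa=\sum_{e=(i,j)}c_e(\sa_i-\sa_j)^2,\qquad c_e=\tfrac45\pi\varrho_e^2 .
\]

\begin{lemma}\label{lem:spec}
For small $h$, the first $N$ Neumann eigenvalues of $\Omega$, including $0$, are at most $Ch^2$, and all others are at least $1/C$. Let $\cH$ be the span of the first $N$ eigenfunctions. For $f\in\cH$ with $\|f\|\leqslant1$,
\begin{align}
&\big||\la f\ra|-\|f\|\big|\leqslant Ch,\qquad \|\nabla f\|^2=h^2\,\LL\la f\ra\cdot\la f\ra+O(h^{5/2}),\label{sp1}\\
&\|\nabla f^\sharp\|\leqslant Ch^{3/2},\qquad\|\nabla f\|_{L^\infty}\leqslant C,\qquad\|f^\sharp\|_{L^\infty}\leqslant Ch^{1/2}.\label{sp2}
\end{align}
\end{lemma}

\begin{proof}
Cover each channel by $O(1/h)$ overlapping cells of diameter comparable to $h$. The two end cells include half-balls in the adjacent chambers. Let $f\in H^1(\Omega)$. By the scaled Poincar\'e and trace inequalities, the means of $f$ over a cell, over one of its cross-sections, and over its overlaps differ by at most $Ch^{-1/2}\|\nabla f\|_{L^2(\mathrm{cell})}$. By the embedding $H^1(D_i)\subset L^6(D_i)$, the mean over a subset of $D_i$ of volume comparable to $h^3$ differs from $f_i$ by at most $Ch^{-1/2}\|\nabla f\|$. Summing along a channel, we obtain
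\begin{equation}\label{chain}
|f_j-f_i|+|f_{\rm cell}-f_i|\leqslant Ch^{-1}\|\nabla f\|
\end{equation}
for the mean $f_{\rm cell}$ over any cell of $\mathcal C_{(i,j)}$. Since $|\mathcal C_e|\leqslant Ch^2$, it follows that
\begin{equation}\label{poinc}
\|f^\sharp\|\leqslant C\|\nabla f\| .
\end{equation}
In both straight parts, $\zeta'$ times the area of the cross-section equals $c_eh^2$. The contribution of a straight part to $(\nabla J\sa,\nabla f)$ is thus $c_eh^2(\sa_j-\sa_i)$ times the difference of the means of $f$ over its two end sections. The junctions have volume $O(h^3)$. Hence
\begin{equation}\label{orth}
\big|(\nabla J\sa,\nabla f)-h^2\,\LL\sa\cdot\la f\ra\big|\leqslant Ch^{3/2}|\sa|\,\|\nabla f\| .
\end{equation}

We have $\|J\sa\|=(1+O(h^2))|\sa|$ and $\|\nabla J\sa\|\leqslant Ch|\sa|$. The min-max principle gives the upper bound for the first $N$ eigenvalues. The lower bound for the others follows from \eqref{poinc} on the subspace $\{\la f\ra=0\}$ of codimension $N$.

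Now let $f\in\cH$ with $\|f\|\leqslant1$. Then $\|\nabla f\|\leqslant Ch$ and $\|\Delta f\|\leqslant Ch^2$, and \eqref{poinc} gives the first part of \eqref{sp1}. Applying \eqref{poinc} and \eqref{orth} to $f^\sharp$, we find
\[
\|\nabla f^\sharp\|^2=(-\Delta f,f^\sharp)-(\nabla\tilde f,\nabla f^\sharp)\leqslant Ch^{3/2}\|\nabla f^\sharp\| .
\]
This is the first bound in \eqref{sp2}. Together with \eqref{orth}, it yields the second part of \eqref{sp1}.

For the gradient bound we may assume that $f$ is an eigenfunction. Local estimates for the Neumann problem at scale $h$ give $\|f\|_{L^\infty}\leqslant Ch^{-3/2}$ and
\[
|\nabla f(x)|\leqslant Ch^{-3/2}\|\nabla f\|_{L^2(\Omega\cap B_h(x))}+Ch\|\Delta f\|_{L^\infty}\leqslant C,
\]
because $|\nabla\tilde f|\leqslant C$ and $\|\nabla f^\sharp\|\leqslant Ch^{3/2}$. Finally, the means of $f^\sharp$ at scale $h$ are $O(h^{-1}\|\nabla f^\sharp\|)=O(h^{1/2})$ by \eqref{chain} and the estimates preceding it. Since $\nabla f^\sharp$ is bounded, the last bound in \eqref{sp2} follows.
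\end{proof}

\subsection{The channels as thermocapillary pumps}

A \emph{circulation} is an antisymmetric array $q=(q_{ij})$ with $\sum_jq_{ij}=0$ for all $i$. For $\ww\in\Vs$, the flux $Q_e(\ww)=\int w_s\dd x'$ through a cross-section of $\mathcal C_e$ does not depend on $s$, and these fluxes form a circulation. Poincar\'e's inequality on the cross-sections and Sobolev's inequality give
\begin{equation}\label{thin}
\|\ww\|_{L^2(\mathcal C_e)}\leqslant Ch\|\nabla\ww\|,\qquad|Q_e(\ww)|\leqslant Ch^2\|\nabla\ww\|,\qquad\|\ww\|_{L^6(\Omega)}\leqslant C\|\nabla\ww\| .
\end{equation}
Set $\mathsf R_e=17/(2\pi\varrho_e^4)$. For $\sa,\hat\sa\in\R^N$, let $q(\varrho;\sa,\hat\sa)$ be the unique circulation $q$ such that
\begin{equation}\label{kirch}
\sum_e(\mathsf R_eq_e-d_e)\,q'_e=0\quad\text{for all circulations }q',\qquad d_{(i,j)}=\tfrac12(\hat\sa_i+\hat\sa_j)(\sa_j-\sa_i).
\end{equation}

\begin{lemma}\label{lem:flux}
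Let $f,\hat f\in\cH$ have norms at most $1$, and let $\VV=\bm S^{-1}\bm P(\hat f\nabla f)$. Then
\[
\|\nabla\VV\|\leqslant Ch^2,\qquad Q_e(\VV)=h^4q_e\big(\varrho;\la f\ra,\la\hat f\ra\big)+O(h^{9/2}).
\]
\end{lemma}

\begin{proof}
Let $F=J\la\hat f\ra$, so that $\hat f=F+\hat f^\sharp$. For $\ww\in\Vs$, an integration by parts gives
\[
(\hat f\nabla f,\ww)=(F\nabla\tilde f,\ww)+(\hat f^\sharp\nabla\tilde f-f^\sharp\nabla F,\ww)+(\hat f^\sharp\nabla f^\sharp,\ww).
\]
The first term equals $\sum_ed_eQ_e(\ww)$, because $F$ and $\tilde f$ are constant in the chambers and depend only on $s$ in the channels. The second is an integral over the channels. By \eqref{sp2} and \eqref{thin} it is at most $Ch^{1/2}\cdot h\cdot h\|\nabla\ww\|$. The third is at most $Ch^3\|\nabla\ww\|$. In the channels this follows in the same way, and in a chamber we use $\|\hat f^\sharp\|_{L^3(D_i)}\leqslant C\|\nabla\hat f^\sharp\|$. Therefore
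\begin{equation}\label{force}
(\nabla\VV,\nabla\ww)=\sum_ed_eQ_e(\ww)+O(h^{5/2})\|\nabla\ww\| .
\end{equation}
Taking $\ww=\VV$ and using \eqref{thin}, we get $\|\nabla\VV\|\leqslant Ch^2$.

Let $q'$ be a circulation with $|q'|\leqslant1$. We construct a test field $\ww'\in\Vs$ with fluxes $h^4q'_e$. In each straight part, take the Poiseuille flow with this flux and cut it off within distance $O(h)$ of the ends. The cut-off changes the gradient by $O(h^{5/2})$ in $L^2$, and creates a divergence of the same size. We remove the divergence with Bogovski\u\i's operator \cite[Section III.3]{Galdi}, whose norm from $L^2$ to $\dot H^1_0$ is invariant under dilations. Near $s=0$ the divergence has integral zero, and we remove it in a piece of $\Omega$ of size $h$. Near $s=\pm1$ we first move it, within a piece of size $h$, into the adjacent chamber. Since $q'$ is a circulation, the resulting divergence has integral zero in each $D_i$, and we remove it there. All corrections have gradients of size $O(h^{5/2})$ in $L^2$. In particular, $\|\nabla\ww'\|\leqslant Ch^2$.

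The Poiseuille profile $w$ with flux $Q$ in a disc of radius $R$ satisfies $-\Delta w=8Q/(\pi R^4)$. The two straight parts have radii $h_e$ and $2h_e$ and length $1-O(h)$. Hence
\[
(\nabla\VV,\nabla\ww')=\sum_e\mathsf R_eq'_eQ_e(\VV)+O(h^{9/2}).
\]
Comparing with \eqref{force} for $\ww=\ww'$, we see that the circulation $h^{-4}Q(\VV)$ satisfies \eqref{kirch} up to an error $O(h^{1/2})$. This proves the lemma.
\end{proof}

Fix $\beta\in C_0^\infty(-1,1)$ with $\beta=1$ near $0$. Let $\beta_e=\beta(s)$ in $\mathcal C_e$ and $\beta_e=0$ in the rest of $\Omega$. Let $\Theta_e$ be the harmonic function with the boundary values of $\beta_e$. It describes the heating of the middle of one channel.

\begin{lemma}\label{lem:pump}
In the setting of Lemma \ref{lem:flux}, suppose that $f$ is an eigenfunction. Then, for $e=(i,j)$,
\[
\int_\Omega\Theta_e\,\nabla f\otimes\nabla f:\nabla\VV=-\frac3{10}\,h^4(f_j-f_i)^2\,q_e\big(\varrho;\la f\ra,\la\hat f\ra\big)+O(h^{9/2}).
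\]
\end{lemma}

\begin{proof}
The function $\sigma=\Theta_e-\beta_e\in H^1_0(\Omega)$ satisfies
\[
\|\nabla\sigma\|^2=\int_{\mathcal C_e}\beta''\sigma\leqslant Ch\cdot h\|\nabla\sigma\|,
\]
so $\|\nabla\sigma\|\leqslant Ch^2$. We use \eqref{ibp}, where $\Lambda=O(h^2)$ and $\|f\|_{L^\infty}\leqslant C$.

First consider the contribution of $\sigma$. In the channels it is bounded by $C\|\VV\|_{L^2(\cup\,\mathcal C_{e'})}\|\nabla\sigma\|\leqslant Ch^5$. In the chambers $\nabla f=\nabla f^\sharp$, and $\|\nabla f^\sharp\|_{L^6}^2\leqslant Ch$ by \eqref{sp2}. There the contribution is at most
\[
C\|\VV\|_{L^6}\|\nabla\sigma\|\big(\|\nabla f^\sharp\|_{L^6}^2+\Lambda\big)\leqslant Ch^5 .
\]

In the contribution of $\beta_e$, the term with $\Lambda$ is $O(h^6)$. Replacing $\nabla f$ by $\nabla\tilde f$ costs at most $C\|\VV\|_{L^2(\mathcal C_e)}\|\nabla f^\sharp\|\leqslant Ch^{9/2}$. What remains is
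\[
-\frac12Q_e(\VV)(f_j-f_i)^2\int_{-1}^1\beta'\,(\zeta')^2\dd s=-\frac12Q_e(\VV)(f_j-f_i)^2\Big(\frac{16}{25}-\frac1{25}\Big).
\]
Lemma \ref{lem:flux} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:domain}}

Let $\bm 1=(1,\dots,1)\in\R^N$. By Lemma \ref{lem:alg}, the map $y\mapsto\sa(y)=(\Phi_i\cdot y)_i$ is an isometry from $\R^n$ onto a subspace $E_*\subset\bm1^\perp$.
\medskip

\textbf{Step 1. The limit network.} Suppose first that all $\varrho_e=1$, and write $c_0$ and $\mathsf R_0$ for the common values of $c_e$ and $\mathsf R_e$. For $\sa,\hat\sa\in\bm1^\perp$, the array $\frac12(\hat\sa_i\sa_j-\hat\sa_j\sa_i)$ is a circulation. It differs from $d_{(i,j)}$ by $\frac12(\sa_j\hat\sa_j-\sa_i\hat\sa_i)$, which is orthogonal to all circulations. Thus $q_{ij}=(\hat\sa_i\sa_j-\hat\sa_j\sa_i)/(2\mathsf R_0)$. Define $P_e^\varrho\in\cT_n$ by
\[
P^\varrho_e(y)\cdot z=\big((\Phi_i-\Phi_j)\cdot y\big)^2\,q_e\big(\varrho;\sa(y),\sa(z)\big),\qquad e=(i,j).
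\]
For $\varrho=(1,\dots,1)$ we obtain $P_e^\varrho=T_{\Phi_i,\Phi_j}/(2\mathsf R_0)$. By Lemma \ref{lem:alg} and continuity, the fields $P_e^\varrho$ span $\cT_n$ for all $\varrho$ near $(1,\dots,1)$.

The linear map $(c_e)\mapsto\LL|_{\bm1^\perp}$ is injective. By counting dimensions, it is an isomorphism onto the symmetric operators on $\bm1^\perp$. It maps the constant array $c_0$ to $c_0N\,\mathbb I$. Let $\Pi_*$ be the orthogonal projection onto $E_*$. For small $\epsilon>0$ there is therefore $\varrho^*$ near $(1,\dots,1)$ with
\[
\LL(\varrho^*)=c_0N(\mathbb I-\epsilon\Pi_*)\quad\text{on }\bm1^\perp .
\]
We fix $\epsilon$ so small that the fields $P_e^{\varrho^*}$ span $\cT_n$.
\medskip

\textbf{Step 2. Exact multiplicity.} Let $\cH_0\subset\cH$ be the subspace of functions with mean zero. For $f\in\cH_0$ we have $\sum_if_i=O(h)\|f\|$. By \eqref{sp1}, the map sending $f$ to the projection of $\la f\ra$ onto $\bm1^\perp$ is an isomorphism $\cH_0\to\bm1^\perp$ and an isometry up to $O(h)$. Let $\mathcal O$ be the isometry in its polar decomposition, so that $\mathcal Of=\la f\ra+O(h)\|f\|$. By \eqref{sp1} again,
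\[
\LL_h(\varrho):=h^{-2}\,\mathcal O(-\Delta)\mathcal O^{-1}=\LL(\varrho)+O(h^{1/2})\quad\text{on }\bm1^\perp,
\]
uniformly in $\varrho$. For fixed $h$, the domain depends smoothly on $\varrho$, and $\cH$ is separated from the rest of the spectrum. Hence $\LL_h$ is continuous in $\varrho$.

Use $c=(c_e)$ as coordinates in place of $\varrho$, so that $\LL$ becomes a linear isomorphism. The map
\[
c\longmapsto c^*-\LL^{-1}\big(\LL_h(c)-\LL(c)\big)
\]
sends a ball of radius $Ch^{1/2}$ around $c^*$ into itself. Brouwer's theorem gives $\varrho^h=\varrho^*+O(h^{1/2})$ with $\LL_h(\varrho^h)=\LL(\varrho^*)$. In $\Omega_{h,\varrho^h}$ the first positive eigenvalue is then $\Lambda=h^2c_0N(1-\epsilon)$, and its multiplicity is exactly $n$. Its eigenspace is parametrized isometrically by $\psi_y=\mathcal O^{-1}\sa(y)$, and $\la\psi_y\ra=\sa(y)+O(h)|y|$.
\medskip

\textbf{Step 3. Conclusion.} By \eqref{sp2} and Lemma \ref{lem:pump}, as $h\to0$,
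\[
\cN(y)\to\sum_i(\Phi_i\cdot y)^3\Phi_i,\qquad h^{-4}\cK_{\Theta_e}\to-\frac3{10}P_e^{\varrho^*}.
\]
For small $h$, assertion (2) follows from Lemma \ref{lem:alg}, and the fields $\cK_{\Theta_e}$ span $\cT_n$. Since $\cK_\Theta$ is linear in $\Theta$, this gives (3). We take $\Omega_0=\Omega_{h,\varrho^h}$. \qed

\section{Long-time Behavior of Weak Solutions}\label{sec:reduction}

\subsection{Preliminaries}

We use two classical results on invariant manifolds. Let $\Sigma$ be a closed invariant $C^k$-submanifold for a $C^k$-vector field $Y$ in finite dimensions. We call $\Sigma$ \emph{$k$-normally attracting} if there are $\omega_{\rm n}>k\omega_{\rm t}\geqslant0$ with the following properties. The linearized flow induced on the normal bundle is $O(e^{-\omega_{\rm n}t})$, and the backward linearized flow on $T\Sigma$ is $O(e^{\omega_{\rm t}t})$, as $t\to\infty$.

\begin{lemma}[{\cite{Fen}, \cite[Theorem 4.1]{HPS}}]\label{lem:NH}
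Let $\Sigma$ be $k$-normally attracting for $Y$, with $k\geqslant1$. Every field $\widetilde Y$ sufficiently close to $Y$ in $C^k$ near $\Sigma$ has a $k$-normally attracting invariant manifold $\widetilde\Sigma$. It is the image of an embedding of $\Sigma$ which tends to the inclusion in $C^k$ as $\widetilde Y\to Y$. Moreover, $\widetilde\Sigma$ is exponentially stable with asymptotic phase in a neighborhood of $\Sigma$ that does not depend on $\widetilde Y$.
\end{lemma}

In this situation, the pull-back of $\widetilde Y|_{\widetilde\Sigma}$ to $\Sigma$ tends to $Y|_\Sigma$ in $C^{k-1}$.

\begin{lemma}[{\cite[Section 6.1]{Henry}, \cite{CL}}]\label{lem:CM}
Let $B\geqslant\omega_0>0$ be a self-adjoint operator in a Hilbert space $\mathsf X$, let $\mathsf Z=D(B^{3/4})$, and let $k\geqslant1$. There are $\delta_0,C>0$, depending only on $\omega_0,k,n$, with the following property. Let $(F,G):\R^n\times\mathsf Z\to\R^n\times\mathsf X$ be smooth and bounded by $\delta'\leqslant\delta_0$, together with its derivatives up to order $k+1$. Then the complete orbits of
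\[
\dot y=F(y,w),\qquad\dot w+Bw=G(y,w)
\]
with bounded $w$ form the graph of a map $H:\R^n\to\mathsf Z$ with $\|H\|_{C^k}\leqslant C\delta'$. For every solution $(y,w)$ there is a solution $(\hat y,H(\hat y))$ on this graph with
\[
|y(t)-\hat y(t)|+\|w(t)-H(\hat y(t))\|_{\mathsf Z}\leqslant Ce^{-\omega_0t/2}\|w(0)-H(y(0))\|_{\mathsf Z}.
\]
\end{lemma}

We now choose the data. Let $n,r,\eta,K$ be as in Theorem \ref{thm:global}. For small $\gamma>0$, the sphere $\Sp^{n-1}$ is $(r+1)$-normally attracting for
\[
Y_0(y)=(1-|y|^2)y+\gamma K(y),
\]
because the normal rate is $2$ and the tangential rates are $O(\gamma)$. Fix such a $\gamma$. By Lemma \ref{lem:NH} there is $\delta_1>0$ with the following property.
\begin{itemize}
\item[$(*)$] If $\|Y-Y_0\|_{C^{r+1}(B_2)}\leqslant\delta_1$, then $Y$ has an invariant sphere $\Sigma$, parametrized by $\Sp^{n-1}$, on which it equals $\gamma\widetilde K$ with $\|\widetilde K-K\|_{C^r}\leqslant\eta$. This sphere attracts a fixed shell $\{||y|-1|<\delta_2\}$, exponentially and with asymptotic phase.
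\end{itemize}
Apply Proposition \ref{prop:domain} with $\delta$ much smaller than $\delta_1$ and $\delta_2$. This gives $\Omega_0$, $\Lambda$, $c_*$ and a harmonic function $\Theta_0$ with
\begin{equation}\label{choice}
\cK_{\Theta_0}=\tfrac13c_*\Lambda\gamma K .
\end{equation}
These objects do not depend on the material constants. For small $\eps>0$ we set
\begin{equation}\label{size}
L^2=\frac{\Lambda}{A_c-A-\frac13c_*A\eps^2},\qquad g_0=\eps^3,\qquad\Theta=\theta_*+\frac{\nu mA}{\lambda_0b}\,\Theta_0 .
\end{equation}
As $\eps$ ranges over an interval $(0,\eps_0)$, so does $L$ over an open interval.

Replace $x,t,\uu$ by $Lx,\ L^2t,\ L^{-1}\uu$. The problem in $L\Omega_0$ becomes the following one in $\Omega_0$, with $\theta=\Theta$ on the boundary:
\begin{equation}\label{scaled}
\begin{aligned}
&\rho(\partial_t\uu+\uu\cdot\nabla\uu)-\nu\Delta\uu+\nabla p=\bm f:=-\dv\big(\lambda(\theta)\nabla\phi\otimes\nabla\phi\big)+\rho\alpha gL^3\theta\,\mathbf e_3,\\
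&\partial_t\phi+\uu\cdot\nabla\phi=mL^{-2}\Delta\big(-\Delta\phi+L^2W'(\phi)\big),\\
&\partial_t\theta+\uu\cdot\nabla\theta=\kappa\Delta\theta .
\end{aligned}
\end{equation}
We write $\vartheta=\theta-\Theta$. From now on, the constants $c,C>0$ may depend on $\Omega_0$, $\Theta$ and the material constants. They do not depend on $\eps$, on $g\leqslant\eps^3$, or on the solution.

\subsection{Eventual regularity}

\begin{proposition}\label{prop:absorb}
If $\eps$ is small, every Leray solution of \eqref{scaled} with $\overline\phi=0$ is a strong solution for large $t$, and then
\[
\|\uu(t)\|_{H^{3/2}}+\|\phi(t)\|_{H^3}+\|\vartheta(t)\|_{H^{3/2}}\leqslant C\eps .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1. Smallness of the composition.} We have $W''(s)\geqslant A-A_c+As^2$, and $L^2(A_c-A)\leqslant\Lambda+C\eps^2$. Test the second equation of \eqref{scaled} with $\phi$. The convective term vanishes. The function $W'(s)-(A-A_c)s-\frac A3s^3$ is increasing, so its product with $-\Delta\phi$ has a nonnegative integral, by the usual truncation. Hence
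\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\phi\|^2+mL^{-2}\Big(\|\Delta\phi\|^2-(\Lambda+C\eps^2)\|\nabla\phi\|^2+L^2A\|\phi\nabla\phi\|^2\Big)\leqslant0 .
\]
Let $\phi^\perp$ be the component of $\phi$ orthogonal to $E$. The spectral gap gives $\|\Delta\phi\|^2-\Lambda\|\nabla\phi\|^2\geqslant c\|\phi^\perp\|_{H^2}^2$. Since $\overline\phi=0$, we also have $\|\phi\|_{L^4}^4\leqslant C\|\phi\nabla\phi\|^2$, by the compactness proof of Poincar\'e's inequality applied to $|\phi|\phi$. For small $\eps$, therefore,
\[
\frac{\mathrm d}{\mathrm dt}\|\phi\|^2+c\big(\|\phi^\perp\|_{H^2}^2+\|\phi\|^4\big)\leqslant C\eps^2\|\phi\|^2 .
\]
Consequently, for all large $t$,
\begin{equation}\label{ab1}
\|\phi(t)\|^2+\int_t^{t+1}\|\phi\|_{H^2}^2\leqslant C\eps^2 .
\end{equation}

\textbf{Step 2. Energy bounds for $\uu$ and $\vartheta$.} Let $\theta^\flat$ be the truncation of $\theta$ to the interval $[\min\Theta,\max\Theta]$. Testing the heat equation with $\theta-\theta^\flat\in H^1_0$ shows that this function decays exponentially in $L^2$. It is bounded, so it also tends to zero in $L^6$. Since $\|\nabla\phi\|_{L^4}^2\leqslant C\|\phi\|_{L^\infty}\|\phi\|_{H^2}$ and $|\phi|\leqslant1$,
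\[
\|\lambda(\theta)\nabla\phi\otimes\nabla\phi\|\leqslant C\|\phi\|_{H^2}+C\|\theta-\theta^\flat\|_{L^6}\|\phi\|_{H^2}^2 .
\]
By \eqref{ab1} and $\phi\in L^4_{\rm uloc}(H^2)$, the square of this quantity has integral at most $C\eps^2$ over $(t,t+1)$ for large $t$. The buoyancy force is eventually $O(\eps^3)$ in $L^2$. Now use \eqref{kin}, and then
\[
\frac{\mathrm d}{\mathrm dt}\|\vartheta\|^2+\kappa\|\nabla\vartheta\|^2\leqslant C\|\uu\|^2 .
\]
With Poincar\'e's and Gronwall's inequalities we obtain, for large $t$,
\begin{equation}\label{ab2}
\|\uu(t)\|^2+\|\vartheta(t)\|^2+\int_t^{t+1}\big(\|\nabla\uu\|^2+\|\nabla\vartheta\|^2\big)\leqslant C\eps^2 .
\end{equation}
Every late interval of unit length thus contains a time $s$ from which \eqref{kin} holds and at which
\[
\|\uu(s)\|_{H^1}+\|\phi(s)\|_{H^2}+\|\vartheta(s)\|_{H^1}\leqslant C\eps .
\]

\textbf{Step 3. Regularity of $\phi$.} Regard $\uu$ as given, and solve the Cahn--Hilliard equation on $[s,s+3]$ with the datum $\phi(s)$. On a fixed small ball of $H^2_{\mathbf n}$, the map $\varphi\mapsto\Delta W'(\varphi)$ is Lipschitz into $L^2$ and vanishes at $0$. Also $\|\uu\cdot\nabla\varphi\|_{L^{3/2}}\leqslant C\|\uu\|\|\varphi\|_{H^2}$, and $L^{3/2}\subset(H^{1/2})'$. The semigroup generated by the Neumann bi-Laplacian maps $(H^{1/2})'$ into $H^2$ with norm $O(t^{-5/8})$, and into $H^3$ with norm $O(t^{-7/8})$. The contraction principle and the singular Gronwall inequality \cite[Lemma 7.1.1]{Henry} give a solution with
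\[
\|\varphi(t)\|_{H^2}+(t-s)^{1/4}\|\varphi(t)\|_{H^3}\leqslant C\eps,\qquad s<t\leqslant s+3 .
\]
It coincides with $\phi$. Indeed, since $W''$ is bounded below, the difference $\chi=\phi-\varphi$ satisfies
\[
\frac{\mathrm d}{\mathrm dt}\|\chi\|_{(H^1)'}^2+c\|\nabla\chi\|^2\leqslant C\big(1+\|\uu\|_{L^3}^2\big)\|\chi\|_{(H^1)'}^2,
\]
where $(H^1)'$ carries the norm defined by the inverse Neumann Laplacian. Thus $\|\phi(t)\|_{H^3}\leqslant C\eps$ for all large $t$.

\textbf{Step 4. Regularity of $\uu$ and $\vartheta$.} We now have $\|\bm f\|\leqslant C\eps^2(1+\|\vartheta\|_{H^1})$ for large times. By \eqref{ab2}, $\bm f$ is $O(\eps^2)$ in $L^2(s,s+3;\bm L^2)$. The Navier--Stokes equations with this force and the datum $\uu(s)$ have a strong solution on $[s,s+3]$, of size $O(\eps)$ in $L^\infty(\bm H^1)\cap L^2(\bm H^2)$. It equals $\uu$ by \eqref{kin} and Serrin's uniqueness theorem \cite[Chapter V]{Sohr}.

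Since $\|\uu\cdot\nabla\vartheta\|\leqslant C\eps\|\vartheta\|_{H^{3/2}}$, the linear equation for $\vartheta$ has a solution of size $O(\eps)$ in $L^\infty(H^1)\cap L^2(H^2)$. It equals $\vartheta$ by the $L^2$-energy estimate. In particular $\|\bm f\|\leqslant C\eps^2$, and $\|\uu\cdot\nabla\uu\|\leqslant C\eps\|\uu\|_{H^{3/2}}$. Duhamel's formula and the singular Gronwall inequality then give the bounds for $\uu$ and $\vartheta$ in $H^{3/2}$ on $[s+1,s+3]$.

All three equations now hold in Duhamel form with right-hand sides bounded in $L^2$. Hence the solution is strong for large times.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}\label{sec:proof1}

\textbf{Step 1. The invariant manifold.} Write
\[
\uu=\eps\vv,\qquad\phi=\eps\psi,\qquad\psi=\psi_y+\chi,
\]
where $\chi$ is orthogonal to $E$ and to the constants. We have $W'(s)=A\operatorname{artanh}s-A_cs$. By \eqref{size}, system \eqref{scaled} becomes
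\begin{align}
&\rho\,\partial_t\vv+\nu\bm S\vv=-\eps\bm P\big[\dv(\lambda(\Theta+\vartheta)\nabla\psi\otimes\nabla\psi)+\rho\,\vv\cdot\nabla\vv\big]+\eps^{-1}\rho\alpha gL^3\bm P\big[(\Theta+\vartheta)\mathbf e_3\big],\label{eqv}\\
&\partial_t\psi+mL^{-2}(\Delta^2+\Lambda\Delta)\psi=-\eps\,\vv\cdot\nabla\psi+\tfrac13\eps^2mA\,\Delta\big(\psi^3-c_*\psi+R_\eps(\psi)\big),\label{eqpsi}\\
&\partial_t\vartheta-\kappa\Delta\vartheta=-\eps\,\vv\cdot\nabla(\Theta+\vartheta).\label{eqth}
\end{align}
Here $R_\eps(\psi)=3\eps^{-3}(\operatorname{artanh}\eps\psi-\eps\psi)-\psi^3$, which is $O(\eps^2)$ with all its derivatives on bounded sets. Given $\partial_{\mathbf n}\psi=0$, the condition $\partial_{\mathbf n}\mu=0$ is equivalent to $\partial_{\mathbf n}\Delta\psi=0$.

The operator $\Delta^2+\Lambda\Delta$ vanishes on $E$ and is positive definite on the space of the functions $\chi$. So the system has the form of Lemma \ref{lem:CM}, with $w=(\vv,\chi,\vartheta)$ and
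\[
B=\mathrm{diag}\big(\nu\rho^{-1}\bm S,\ mL^{-2}(\Delta^2+\Lambda\Delta),\ -\kappa\Delta\big)\geqslant\omega_0>0,
\]
where $\omega_0$ does not depend on $\eps$. The norm of $\mathsf Z$ is uniformly equivalent to that of $\bm H^{3/2}\times H^3\times H^{3/2}$. We have $H^{3/2}\subset W^{1,3}\cap L^6$ and $H^3\subset W^{1,\infty}\cap W^{2,6}$. Hence the right-hand sides of \eqref{eqv}--\eqref{eqth} are smooth maps into $L^2$, and they are $O(\eps)$ with all their derivatives on bounded sets.

By Proposition \ref{prop:absorb} there is $R_0\geqslant3$, independent of $\eps$, such that every Leray solution with $\overline\phi=0$ eventually stays in the ball of radius $R_0$ of $\R^n\times\mathsf Z$. Multiply the right-hand sides by a smooth function of the norm, equal to $1$ on the ball of radius $3R_0$ and to $0$ outside the ball of radius $4R_0$. For small $\eps$, Lemma \ref{lem:CM} gives an invariant graph $H=(H_{\vv},H_\chi,H_\vartheta)$ with $\|H\|_{C^{r+2}}\leqslant C\eps$.

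The truncated system is invariant under $(y,\chi)\mapsto(-y,-\chi)$. Hence $H_\chi$ and the reduced vector field are odd. In particular, $y=0$ corresponds to a steady state $U_*$ with $\phi_*=0$.
\medskip

\textbf{Step 2. The reduced equation.} In this step the error terms are measured in $C^{r+1}(\{|y|\leqslant2R_0\})$. Invariance of the graph means that
\[
BH(y)=G(y,H(y))-DH(y)F(y,H(y)).
\]
The last term is $O(\eps^2)$. Since $H=O(\eps)$ and $g\leqslant\eps^3$, the first component of this identity gives
\[
H_{\vv}(y)=\eps\,\bm U(y)+O(\eps^2),\qquad
\nu\bm S\bm U(y)=-\bm P\,\dv\big(\lambda(\Theta)\nabla\psi_y\otimes\nabla\psi_y\big).
\]
The constant part of $\lambda$ does not contribute, by \eqref{ibp}. Using \eqref{coef}, we compute
\[
-(\bm U(y)\cdot\nabla\psi_y,\psi_z)=-(\nabla\bm U(y),\nabla\VV_{y,z})=\frac{\lambda_0b}\nu\,\cK_\Theta(y)\cdot z=mA\,\cK_{\Theta_0}(y)\cdot z .
\]
Now project \eqref{eqpsi} onto $E$ and use \eqref{choice}. On the graph we obtain
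\begin{equation}\label{reduced}
\dot y=\tfrac13c_*mA\Lambda\,\eps^2\,Y(y),\qquad Y(y)=y-c_*^{-1}\cN(y)+\gamma K(y)+O(\eps).
\end{equation}
By Proposition \ref{prop:domain}(2) and the choice of $\delta$, we have $\|Y-Y_0\|_{C^{r+1}(B_2)}\leqslant\delta_1$ for small $\eps$. So $(*)$ applies. Let $\cS$ be the graph of $H$ over $\Sigma$, written in the original variables. It lies in the region where the truncation is inactive. This proves assertion (1).
\medskip

\textbf{Step 3. Attraction.} Let a solution of the truncated system start at a small distance $d$ from $\cS$. By Lemma \ref{lem:CM} it is exponentially close to a solution on the graph, which starts within $O(d)$ of $\cS$. By $(*)$, the latter is exponentially close to a solution on $\cS$. Both errors are $O(d)$. The solution therefore never leaves the region where the truncation is inactive, and (2) follows.

Since $Y$ is odd and $K(y)\cdot y=0$, we have
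\[
Y(y)\cdot y=|y|^2\big(1-|y|^2+O(\delta|y|^2)+O(\eps)\big),\qquad|y|\leqslant2R_0,
\]
where the term $O(\delta|y|^2)$ is at most $\delta|y|^2$ in absolute value. Hence $y=0$ is a source, so $U_*$ is unstable. Moreover, every nonzero orbit in this ball enters the shell in $(*)$.

Finally, let $U$ be a Leray solution with $\overline\phi=0$. For large times it is a strong solution in the ball of radius $R_0$, so it solves the truncated system and satisfies $|\phi|\leqslant\frac12$. By Lemma \ref{lem:CM} it converges exponentially to a solution $(\hat y,H(\hat y))$ on the graph, and $|\hat y|\leqslant2R_0$ for large times. Either $\hat y\equiv0$, or $\hat y$ converges exponentially to an orbit on $\Sigma$. This proves (3). \qed

\section{Realization of Arbitrary Flows}\label{sec:univ}

\subsection{An auxiliary problem}

It remains to show that cubic fields on spheres are universal. Writing a polynomial system as a quadratic one by means of monomials is a classical device \cite{Kerner}; see also \cite{Tao,TdL}. We add a damping term that makes the embedding attracting.

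\begin{proposition}\label{prop:cubic}
Let $X$ be a smooth vector field on a closed manifold $M$, and let $k\geqslant2$, $\eta>0$. There are $n$, a field $K\in\cT_n$, and a $C^k$-embedding $j:M\to\Sp^{n-1}$, such that $j(M)$ is a $k$-normally attracting invariant manifold of $K$ and $\|j^*K-X\|_{C^{k-1}}\leqslant\eta$.
\end{proposition}

\begin{proof}
\textbf{Step 1. A polynomial field.} Embed $M$ in a cube $(-\frac12,\frac12)^d$, and extend $X$ smoothly to a neighborhood. Let $\pi$ be the nearest-point projection onto $M$. For large $\Gamma$, the manifold $M$ is $k$-normally attracting for $X(x)-\Gamma(x-\pi(x))$. Approximate this field in $C^k$ near $M$ by a polynomial field
\[
P_i(x)=\sum_{|\ell|\leqslant D}p_{i\ell}\,x^\ell,\qquad D\geqslant2 .
\]
By Lemma \ref{lem:NH}, $P$ has a $k$-normally attracting manifold $M_1$ in the cube, on which it is as close to $X$ as we wish in $C^{k-1}$.

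\textbf{Step 2. A quadratic field.} Introduce variables $\xi_\ell$ for the multi-indices with $1\leqslant|\ell|\leqslant D$, and denote their number by $n-1$. Let $\epsilon_i$ be the unit multi-indices. Put $\xi_0=1$, $x_i=\xi_{\epsilon_i}$ and $\widehat P_i(\xi)=\sum_\ell p_{i\ell}\xi_\ell$. For $|\ell|\geqslant2$, choose an index $i(\ell)$ with $\ell_{i(\ell)}\geqslant1$, and put $\ell'=\ell-\epsilon_{i(\ell)}$. Define a field $Q$ of degree at most two by
\[
\dot x_i=\widehat P_i(\xi),\qquad
\dot\xi_\ell=\sum_i\ell_i\,\xi_{\ell-\epsilon_i}\widehat P_i(\xi)-\Gamma'\big(\xi_\ell-x_{i(\ell)}\xi_{\ell'}\big),\quad|\ell|\geqslant2 .
\]
The defects $z_\ell=\xi_\ell-x^\ell$ vanish for $|\ell|\leqslant1$, and otherwise satisfy
\[
\dot z_\ell=\sum_i\ell_i\,z_{\ell-\epsilon_i}\widehat P_i(\xi)-\Gamma'\big(z_\ell-x_{i(\ell)}z_{\ell'}\big).
\]
Hence the manifold $\{z=0\}$ is invariant, and on it $\dot x=P(x)$. Over the cube we have $|x_i|\leqslant\frac12$. There the linearized equation contracts $\max_\ell|z_\ell|$ at the rate $\frac12\Gamma'-C$, with $C$ independent of $\Gamma'$. The linearized flow normal to the lift of $M_1$ is block triangular. Its diagonal blocks are the normal flow of $M_1$ and the flow of $z$. So this lift is $k$-normally attracting for $Q$ when $\Gamma'$ is large.

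\textbf{Step 3. A cubic field on the sphere.} For $\sigma>0$ and $y=(y',y_n)\in\R^{n-1}\times\R$, define
\[
K(y)=\sigma\,y_n^2\Big(y_n\,Q\Big(\frac{y'}{\sigma y_n}\Big),\ -y'\cdot Q\Big(\frac{y'}{\sigma y_n}\Big)\Big).
\]
Since $\deg Q\leqslant2$, this is a homogeneous cubic polynomial, and $K(y)\cdot y=0$. In the chart $y'=\sigma\xi$, $y_n=(1-\sigma^2|\xi|^2)^{1/2}$ of the sphere, it reads
\[
\dot\xi=y_n^3\,Q(\xi/y_n).
\]
As $\sigma\to0$, this field converges to $Q$ in $C^k$ on compact sets. Lemma \ref{lem:NH} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:univ}}

Apply Proposition \ref{prop:cubic} with $k=r+1$ and $\eta/2$, and obtain $n$, $K$ and $j$. By Lemma \ref{lem:NH} there is $\eta'>0$ with the following property. Every field $\widetilde K$ on $\Sp^{n-1}$ with $\|\widetilde K-K\|_{C^{r+1}}\leqslant\eta'$ has an invariant manifold $\tilde j(M)$ which is exponentially stable with asymptotic phase, and $\widetilde X=\tilde j^*\widetilde K$ satisfies $\|\widetilde X-X\|_{C^r}\leqslant\eta$.

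Apply Theorem \ref{thm:global} to $n$, $r+1$, $\eta'$ and $K$, and put $\mathcal M=\iota(\tilde j(M))$. By part (1) of that theorem, $\mathcal M$ is invariant and carries the flow of $\tau\widetilde X$. By part (2), a solution starting at a small distance $d$ from $\mathcal M$ is exponentially close to a solution on $\cS$, which starts within $O(d)$ of $\mathcal M$. The latter is exponentially close to a solution on $\mathcal M$. Both errors are $O(d)$, which proves the theorem. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
For (1), apply Theorem \ref{thm:global} with $n=2$, $K(y)=|y|^2(-y_2,y_1)$ and $\eta<1$. Then $\widetilde K$ has no zero, so $\cS$ is a periodic orbit.

Assertion (2) is Theorem \ref{thm:univ} with $r=1$ and small $\eta$.

For (3), let $X$ generate the suspension of a hyperbolic automorphism of the torus $\mathbb T^{d-1}$. This is a transitive Anosov flow. Every $C^1$-close field is again Anosov and is orbit equivalent to $X$ \cite{Anosov}. It is therefore transitive, has positive entropy, and has no zeros. Solutions starting near $\mathcal M$ are asymptotic to orbits on $\mathcal M$, so none of them converges.
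\end{proof}

\begin{remark}\rm
A quadratic field needs only Step 3 of Proposition \ref{prop:cubic}. For instance, with $n=4$ the flow on an open part of $\cS$ can be made arbitrarily $C^r$-close, on any prescribed bounded set, to that of the classical Lorenz equations. Their attractor is a robust strange attractor by Tucker's theorem \cite{Tucker}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Abels} H. Abels, {\it On a diffuse interface model for two-phase flows of viscous, incompressible fluids with matched densities,} Arch. Ration. Mech. Anal., 194 (2009), 463--506.

\bibitem{AGGi} H. Abels, H. Garcke, and A. Giorgini, {\it Global regularity and asymptotic stabilization for the incompressible Navier--Stokes--Cahn--Hilliard model with unmatched densities,} Math. Ann., 389 (2024), 1267--1321.

\bibitem{AGG} H. Abels, H. Garcke, and G. Gr\"un, {\it Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities,} Math. Models Methods Appl. Sci., 22 (2012), 1150013.

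\bibitem{AMP} H. Abels, A. Marveggio, and A. Poiatti, {\it Well-posedness and sharp interface limit of a non-isothermal Navier--Stokes/Allen--Cahn model,} arXiv:2511.11892, 2025.

\bibitem{Anosov} D. V. Anosov, {\it Geodesic flows on closed Riemannian manifolds of negative curvature,} Proc. Steklov Inst. Math., 90 (1967).

\bibitem{CW} L.-X. Chen and H. Wu, {\it Global weak solutions of a Navier--Stokes--Cahn--Hilliard system for incompressible two-phase flows with thermo-induced Marangoni effects,} Adv. Differential Equations, 31 (2026), 989--1046.

\bibitem{CL} S.-N. Chow and K. Lu, {\it Invariant manifolds for flows in Banach spaces,} J. Differential Equations, 74 (1988), 285--317.

\bibitem{CdV} Y. Colin de Verdi\`ere, {\it Construction de laplaciens dont une partie finie du spectre est donn\'ee,} Ann. Sci. \'Ecole Norm. Sup. (4), 20 (1987), 599--615.

\bibitem{Fen} N. Fenichel, {\it Persistence and smoothness of invariant manifolds for flows,} Indiana Univ. Math. J., 21 (1971), 193--226.

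\bibitem{Galdi} G. P. Galdi, {\it An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems,} 2nd ed., Springer, New York, 2011.

\bibitem{GLWu} H. Garcke, M. Lv, and H. Wu, {\it On a thermodynamically consistent diffuse interface model for incompressible two-phase flows with unmatched densities: Energy equality and Lyapunov stability,} arXiv:2603.26020, 2026.

\bibitem{GP} M. Grasselli and A. Poiatti, {\it Convergence to equilibrium of weak solutions to the Cahn--Hilliard equation with non-degenerate mobility and singular potential,} arXiv:2510.17296, 2025.

\bibitem{GLW} Z. Guo, P. Lin, and Y. Wang, {\it Continuous finite element schemes for a phase field model in two-layer fluid B\'enard--Marangoni convection computations,} Comput. Phys. Commun., 185 (2014), 63--78.

\bibitem{Henry} D. Henry, {\it Geometric Theory of Semilinear Parabolic Equations,} Lecture Notes in Math., 840, Springer, Berlin, 1981.

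\bibitem{HPS} M. W. Hirsch, C. C. Pugh, and M. Shub, {\it Invariant Manifolds,} Lecture Notes in Math., 583, Springer, Berlin, 1977.

\bibitem{Kerner} E. H. Kerner, {\it Universal formats for nonlinear ordinary differential systems,} J. Math. Phys., 22 (1981), 1366--1371.

\bibitem{MJ} Y. Morita and S. Jimbo, {\it Ordinary differential equations (ODEs) on inertial manifolds for reaction-diffusion systems in a singularly perturbed domain with several thin channels,} J. Dynam. Differential Equations, 4 (1992), 65--93.

\bibitem{Pan} G. Panasenko, {\it Multi-scale Modelling for Structures and Composites,} Springer, Dordrecht, 2005.

\bibitem{Pearson} J. R. A. Pearson, {\it On convection cells induced by surface tension,} J. Fluid Mech., 4 (1958), 489--500.

\bibitem{Pol} P. Pol\'a\v cik, {\it High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations,} J. Differential Equations, 119 (1995), 24--53.

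\bibitem{RT} D. Ruelle and F. Takens, {\it On the nature of turbulence,} Comm. Math. Phys., 20 (1971), 167--192.

\bibitem{Sohr} H. Sohr, {\it The Navier--Stokes Equations: An Elementary Functional Analytic Approach,} Birkh\"auser, Basel, 2001.

\bibitem{SS} C. V. Sternling and L. E. Scriven, {\it Interfacial turbulence: hydrodynamic instability and the Marangoni effect,} AIChE J., 5 (1959), 514--523.

\bibitem{SLX} P. Sun, C. Liu, and J. Xu, {\it Phase field model of thermo-induced Marangoni effects in the mixtures and its numerical simulations with mixed finite element method,} Commun. Comput. Phys., 6 (2009), 1095--1119.

\bibitem{Tao} T. Tao, {\it On the universality of the incompressible Euler equation on compact manifolds,} Discrete Contin. Dyn. Syst., 38 (2018), 1553--1565.

\bibitem{TdL} F. Torres de Lizaur, {\it Chaos in the incompressible Euler equation on manifolds of high dimension,} Invent. Math., 228 (2022), 687--715.

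\bibitem{Tucker} W. Tucker, {\it A rigorous ODE solver and Smale's 14th problem,} Found. Comput. Math., 2 (2002), 53--117.

\bibitem{Vak} S. Vakulenko, {\it Strange attractors for Oberbeck--Boussinesq model,} J. Dynam. Differential Equations, 33 (2021), 303--343.

\bibitem{VS} S. Vakulenko and I. Sudakov, {\it Complex bifurcations in B\'enard--Marangoni convection,} J. Phys. A, 49 (2016), 424001.

\bibitem{Wu} H. Wu, {\it Well-posedness of a diffuse-interface model for two-phase incompressible flows with thermo-induced Marangoni effect,} European J. Appl. Math., 28 (2017), 380--434.

\bibitem{WX} H. Wu and X. Xu, {\it Analysis of a diffuse-interface model for binary viscous incompressible fluids with thermo-induced Marangoni effects,} Commun. Math. Sci., 11 (2013), 603--633.

\end{thebibliography}
\end{document}
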